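\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{0.3em}{-.5em}{$\bullet$ \ \normalfont\itshape}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pv}{\operatorname{p.v.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp limiting absorption in a half-plane]{Sharp limiting absorption principle for the magnetic Dirichlet Laplacian in a half-plane}
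\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the resolvent of the Dirichlet Laplacian with unit magnetic field in a half-plane. For every square integrable weight depending on the variable along the edge, we find the norm of the weighted resolvent at every energy of the spectrum other than the Landau levels, up to absolute constants. It is the sum of a bulk term and of an edge term. At the Landau levels, which are non attained thresholds, we compute the exact blow-up of this norm and find the critical amount of vanishing that restores absorption. We obtain in this way a limiting absorption principle which is uniform across all thresholds at once. We also enlarge the absorption spaces of Popoff and Soccorsi to maximal ones.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the Dirichlet realization of
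$$H:=-\partial_x^2+(-i\partial_y-x)^2$$
in $L^2(\Omega)$, where $\Omega:=\R_+\times\R$. It describes a charged particle moving in a unit magnetic field next to a hard wall. Its spectrum is $[1,+\infty)$ and is absolutely continuous. Its band functions $\lambda_n$, $n\ge1$, decrease to the Landau levels $E_n:=2n-1$ without reaching them \cite{DP}, and these levels form the set $\cT$ of thresholds. A limiting absorption principle (LAP) asserts that $R(z):=(H-z)^{-1}$, defined in $\C^\pm:=\{\pm\Im z>0\}$, has boundary values $R^\pm(\lambda)$ in a suitable topology.

Away from thresholds, the LAP for fibered operators is classical (see e.g. \cite{GN}). For $H$ it holds from $L^{2,s}:=\langle y\rangle^{-s}L^2(\Omega)$ to $L^{2,-s}$ when $s>1/2$, where $\langle y\rangle:=(1+|y|^2)^{1/2}$. The first result at the thresholds is due to Popoff and Soccorsi \cite[Theorem 2.5]{PS}. Given a compact set $K\subset\C$, they proved that $R^\pm$ is $\alpha$-H\"older continuous in $K\cap\overline{\C^\pm}$ on a space $\cX_K^{s,\alpha}\subset L^{2,s}$, defined by vanishing conditions at the thresholds lying in $K$. Later, Bruneau and Miranda \cite[Section 3.3]{BM} considered weights that decay in both variables. They showed that the real part of the contribution of the $n$-th band is $O(|\lambda-E_n|^{-1})$ in trace norm. These are upper bounds on bounded sets of energies. For the Landau Hamiltonian in the whole plane, sharp high energy resolvent bounds are known in $L^p$ spaces \cite{Cu}, but that operator has no edge states.

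We determine the size of the resolvent at all energies. A \emph{weight} is a function $w=w(y)\ge0$ in $L^2(\R)$. Let $h_m$ be the normalized Hermite function with eigenvalue $E_m$, and put
$$d(z):=\min(1,\operatorname{dist}(z,\cT)),\qquad v(\lambda):=|\lambda_n'(\lambda_n^{-1}(\lambda))|\quad\mbox{for }E_n<\lambda<E_{n+1}.$$
In Theorem \ref{T:main} we prove that
\begin{equation}\label{two}
\|wR^\pm(\lambda)w\|\asymp\frac{\|w^2*h_m^2\|_\infty}{d(\lambda)}+\frac{\|w\|_2^2}{v(\lambda)},\qquad \lambda\in(1,+\infty)\setminus\cT,
\end{equation}
where $E_m$ is a Landau level nearest to $\lambda$. The constants depend neither on $w$ nor on $\lambda$. The first term is the pole of the Landau resolvent, and the second one comes from the edge channel that opened last. Its velocity is given, again uniformly, by
\begin{equation}\label{vel}
v(\lambda)\asymp\delta\big(\lambda^{1/6}\ell^{1/3}+\ell^{1/2}\big),\qquad \delta:=\lambda-E_n,\quad \ell:=\log(4/\delta).
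\end{equation}

At a threshold, $|z-E_n|\,\|wR(z)w\|$ tends to $\|w^2*h_n^2\|_\infty$ (Proposition \ref{P:blow}), so some vanishing is needed. Theorem \ref{T:thr} says how much. For $w\neq0$, the operator $w\,d(H)^\gamma R(z)\,d(H)^\gamma w$ is bounded uniformly in $z\in\C\setminus\R$ if and only if $\gamma\ge1/2$. It is norm continuous up to the whole real axis if and only if $\gamma>1/2$. Next, Theorem \ref{T:max} gives the H\"older continuity of \cite{PS} on strictly larger spaces, which cannot be enlarged any further in $L^{2,s}$. Finally, we show in Section \ref{S:cons} that no multiplicative weight, even a compactly supported one, yields a LAP at a threshold, and we apply our bounds to electric perturbations.

The main difficulty in \eqref{two} is that about $\lambda/2$ channels are open at energy $\lambda$, and that they are not orthogonal in $L^2(\R_+)$. We write each fiber resolvent as a rank one perturbation of the resolvent of the harmonic oscillator, as was done at zero energy by Bruneau, Miranda and Raikov \cite{BMR}. The channels are then summed by an inequality of large sieve type. The treatment of Cauchy integrals follows \cite{PS}. Weighted resolvent bounds for the harmonic oscillator, related to Lemma \ref{L:herm}, can be found in \cite[Section 4]{KT}.

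\subsection{Fiber decomposition and notation}
We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Any dependence of the constants is indicated.

The unitary Fourier transform in $y$, denoted by $f\mapsto\hat f(x,k)$, turns $H$ into the direct integral of the Dirichlet operators $\gh(k):=-\partial_x^2+(x-k)^2$ in $L^2(\R_+)$. Their eigenvalues $\lambda_n(k)$ are simple, and $\lambda_n$ is a decreasing analytic diffeomorphism from $\R$ onto $(E_n,+\infty)$, see \cite{DP}. We choose real normalized eigenfunctions $u_n(\cdot,k)$, analytic in $k$, and set $f_n(k):=\langle\hat f(\cdot,k),u_n(\cdot,k)\rangle$. The Feynman--Hellmann formula and the eigenvalue equation, multiplied by $\partial_xu_n$, give
\begin{equation}\label{had}
\lambda_n'(k)=-(\partial_xu_n(0,k))^2 .
\end{equation}

The next estimates are used only in Subsection \ref{SS:thr}. Put $e_n:=\lambda_n-E_n$ and fix $n\geq1$ and $l\ge0$. For large $k$, with constants depending on $n$ and $l$, and for a suitable sign of $u_n$,
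\begin{equation}\label{asy}
\begin{gathered}
|e_n^{(l)}(k)|\asymp k^{2n-1+l}e^{-k^2},\qquad \|u_n(\cdot,k)-h_n(\cdot-k)\|_{L^2(\R_+)}\lesssim e_n(k)^{1/2},\\
\|\partial_k^lu_n(\cdot,k)\|_{L^2(\R_+)}\lesssim1 .
\end{gathered}
\end{equation}
For the first two, see \cite[Section 3.2]{BM}, where the first is quoted from Ivrii. For the third, note that $\gh(k+\varkappa)=\gh(k)-2\varkappa(x-k)+\varkappa^2$, that $(x-k)^2\le\gh(k)$, and that $\lambda_n(k)$ is at distance at least $1$ from the other eigenvalues for large $k$. The eigenprojection $\pi$ is therefore analytic and bounded in a complex neighborhood of fixed size, and $\partial_ku_n=(\partial_k\pi)u_n$.

Differentiating $\|u(\cdot,y)\|^2$ in $y$ gives $\sup_y\|u(\cdot,y)\|^2\le2\|u\|\,\|(-i\partial_y-x)u\|$. Since $H\ge1$, it follows that
\begin{equation}\label{trace}
\|w(H-\mu)^{-1/2}\|^2\lesssim(1-\mu)^{-1/2}\|w\|_2^2,\qquad\mu\le1/2 .
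\end{equation}
Thus $wR(z)w$ is a bounded operator for nonreal $z$, and it depends continuously on $w\in L^2(\R)$. We call a weight \emph{simple} if it is bounded and compactly supported.

\section{Limiting absorption principle}

\subsection{Cauchy integrals}\label{SS:cauchy}
For $t>0$ put $\Phi_nf(t):=(|\lambda_n'|^{-1/2}f_n)(\lambda_n^{-1}(E_n+t))$. Then
\begin{equation}\label{dens}
\langle R(z)f,g\rangle=\int_\R\frac{\nu_{f,g}(\mu)}{\mu-z}\rd\mu,\qquad \nu_{f,g}(\mu):=\sum_{E_n<\mu}\big(\Phi_nf\,\overline{\Phi_ng}\big)(\mu-E_n),
\end{equation}
and $\|\nu_{f,g}\|_1\le\|f\|\|g\|$. We use the Plemelj--Privalov theorem \cite[Chap. 2]{Mu} in the following form.

\begin{lemma}\label{L:PP}
Let $0<\alpha<1$, let $K\subset\C$ be compact, and let $U\subset\R$ be a neighborhood of $K\cap\R$. If $\nu\in L^1(\R)\cap C^{0,\alpha}(U)$, then $\int\nu(\mu)(\mu-z)^{-1}\rd\mu$ extends to $K\cap\overline{\C^\pm}$ with $C^{0,\alpha}$ norm at most $C_{K,U,\alpha}(\|\nu\|_1+\|\nu\|_{C^{0,\alpha}(U)})$. Its boundary values are $\pv\int\nu(\mu)(\mu-\lambda)^{-1}\rd\mu\pm i\pi\nu(\lambda)$.
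\end{lemma}

If $0<\alpha<1$ and $s\ge\alpha+1/2$, the Sobolev embedding shows that $\Phi_n$ is continuous from $L^{2,s}$ to $C^{0,\alpha}_{\rm loc}((0,+\infty))$. Hence, for a simple weight, $wR(z)w$ extends norm continuously to $\overline{\C^\pm}\setminus\cT$, as in \cite[Proposition 2.2]{PS}. Keeping only the last term of $\nu_{f,f}$ in the imaginary part, we get
\begin{equation}\label{low}
\|wR^\pm(\lambda)w\|\ge\|\Im wR^+(\lambda)w\|\ge\frac{\|w\|_2^2}{2v(\lambda)},\qquad\lambda\in(1,+\infty)\setminus\cT .
\end{equation}

\subsection{Uniform estimates for Weber's equation}
Let $\lambda\ge1/2$. We write $\rho:=\lambda^{1/2}$, $d:=d(\lambda)$ and
$$q(t):=t^2-\lambda,\quad p:=(|q|+\rho^{2/3})^{1/2},\quad\Sigma(t):=\int_0^t\max(q,0)^{1/2},\quad S:=|\Sigma| .$$
To a real solution $u\neq0$ of $u''=qu$ we associate $N_u:=(pu^2+p^{-1}u'^2)^{1/2}$.

Since $p\ge\rho^{1/3}\gtrsim1$ and $|t|\lesssim p^3$, the logarithmic derivatives of $p$, $e^S$ and $N_u$ are $O(p)$. These three functions are therefore comparable to constants on every \emph{short} interval, that is, every interval $I$ with $\int_Ip\lesssim1$. An interval of length $O(1/p(t))$ containing $t$ is short. If $1\le\int_Ip\le2$, rescaling turns the equation into $u''=O(1)u$ on a unit interval, where the $L^2$ norm of $u$ controls that of $u'$. By subdivision,
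\begin{equation}\label{avg}
\int_Iu^2\asymp\int_Ip^{-1}N_u^2\qquad\mbox{whenever }\int_Ip\ge1 .
\end{equation}
At $t=\rho+r$ with $r\ge0$ we have $q\asymp\rho r+r^2$ and $S\asymp\rho^{1/2}r^{3/2}+r^2$. It follows that, for $t\ge\rho$,
\begin{equation}\label{elem}
p(t)\asymp\rho^{1/3}(1+S(t))^{1/3}+S(t)^{1/2},\qquad\int_t^\infty e^{-2S}\lesssim\frac{e^{-2S(t)}}{p(t)},\qquad\int_\rho^\infty p^{-2}\lesssim\rho^{-1/3},
\end{equation}
and that $\int_0^\infty p^{-1}e^{-2S}\asymp1$. Changing $\lambda\ge1/2$ by $O(1)$ changes $p$ by a bounded factor.

\begin{lemma}\label{L:web}
There is a real solution $\psi$ of $\psi''=q\psi$ with the following properties, where $\check\psi(t):=\psi(-t)$ and $W:=\psi\check\psi'-\psi'\check\psi$.
\begin{enumerate}
\item[(a)] On $[0,+\infty)$ we have $N_\psi\asymp e^{-S}$ and $N_{\check\psi}\asymp e^{-S}+de^S$. On $[\rho,+\infty)$ we have $\psi\asymp p^{-1/2}e^{-S}$. Moreover $|W|\asymp d$.
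\item[(b)] If $\check\psi(k)=0$ and $k\ge\rho$, then $e^{-2S(k)}\asymp d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Liouville--Green theorems \cite[Chap. 6, Theorems 2.1 and 2.2]{Ol}. On an interval where $q\neq0$, they provide solutions $|q|^{-1/4}\exp(\pm\int\sqrt q)(1+\epsilon_\pm)$ with $|\epsilon_\pm|$ and $\frac12|q|^{-1/2}|\epsilon_\pm'|$ at most $e^{\mathcal V}-1$. Here $\mathcal V$ is the integral of $|q|^{-1/4}|(|q|^{-1/4})''|$ over the interval.

On the set $\{t\ge0,\ |q|\ge B\rho^{2/3}\}$, with $B\geq1$, both $\mathcal V\lesssim\int(|q|^{-3/2}+t^2|q|^{-5/2})$ and $|q'||q|^{-3/2}$ are $O(1/B)$. Fix a large absolute $B$. The rest of $[0,+\infty)$ is a short interval, whose right end we call $t_+$. We obtain $N_u\asymp N_u(0)$ on $[0,t_+]$ for every solution $u$. We also obtain real solutions $\psi,\varphi$ such that, on $[t_+,+\infty)$,
$$p^{1/2}\psi\asymp-p^{-1/2}\psi'\asymp e^{-S},\qquad p^{1/2}\varphi\asymp p^{-1/2}\varphi'\asymp e^{S}.$$
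By convexity $\psi$ is positive and decreasing on $[\rho,+\infty)$. This proves the claims on $\psi$. The Wronskian of $\psi$ and $\varphi$ is comparable to $1$, hence to $N_\psi N_\varphi$. Therefore
\begin{equation}\label{basis}
N_{c_1\psi+c_2\varphi}\asymp|c_1|e^{-S}+|c_2|e^S\quad\mbox{on }[0,+\infty).
\end{equation}

The function $\psi$ is a multiple of the parabolic cylinder function $U(-\lambda/2,\sqrt2\,t)$. By \cite[(12.2.6)--(12.2.7)]{NIST}, the vector $(\psi(0),\psi'(0))$ is proportional to $(1/\Gamma(\frac{3-\lambda}4),-2/\Gamma(\frac{1-\lambda}4))$. By the reflection formula it is proportional to
$$\big(\Gamma(\tfrac{1+\lambda}4)\cos\vartheta,\ 2\Gamma(\tfrac{3+\lambda}4)\sin\vartheta\big),\qquad\vartheta:=\pi(\lambda-1)/4 .$$
As $\Gamma(\frac{3+\lambda}4)/\Gamma(\frac{1+\lambda}4)\asymp\rho\asymp p(0)$ and $N_\psi(0)\asymp1$, we get $|W|=2|\psi(0)\psi'(0)|\asymp|\sin2\vartheta|\asymp d$. Now write $\check\psi=c_1\psi+c_2\varphi$. Then $|c_2|\asymp|W|$, and $|c_1|+|c_2|\asymp1$ by \eqref{basis} at $t=0$. So \eqref{basis} completes the proof of (a).

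At a zero $k\ge\rho$ of $\check\psi$ we have $d\asymp|\psi(k)\check\psi'(k)|\asymp e^{-2S(k)}+d$, so $e^{-2S(k)}\lesssim d$. The reverse bound is trivial if $k\le t_+$. Otherwise it follows from $|c_1|\psi(k)=|c_2|\varphi(k)$.
\end{proof}

If $E_n<\lambda<E_{n+1}$, the zeros of $\check\psi$ are the points $k_j:=\lambda_j^{-1}(\lambda)$, $1\le j\le n$, and $k_1<\dots<k_n$. If $\lambda<1$ there are none. We put $p_j:=p(k_j)$ and $b_j:=\check\psi'(k_j)^2=p_jN_{\check\psi}(k_j)^2$.

\begin{lemma}\label{L:vel}
Let $E_n<\lambda<E_{n+1}$. Then $|k_j|<\rho$ and $b_j\asymp p_j$ for $j<n$, while $e^{-2S(k_n)}\asymp\delta$ and $b_n\asymp\delta p_n\asymp v(\lambda)$. Moreover \eqref{vel} holds. In particular $\rho^{1/3}d\lesssim v(\lambda)\lesssim\rho^{1/3}$.
\end{lemma}

\begin{proof}
The function $\check\psi$ has no zero in $(-\infty,-\rho]$ and at most one in $[\rho,+\infty)$. This gives the claim for $j<n$. Lemma \ref{L:web} also gives $b_n\asymp p_ne^{-2S(k_n)}$.

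Assume first that $\delta\le1$, so that $d=\delta$. If $k_n\ge\rho$, then $e^{-2S(k_n)}\asymp\delta$ by Lemma \ref{L:web}(b). If $k_n<\rho$, there is $\lambda'\in(E_n,\lambda)$ with $\lambda_n^{-1}(\lambda')=\sqrt{\lambda'}$. Then Lemma \ref{L:web}(b) at $\lambda'$ gives $\delta\gtrsim1$, and the same conclusion holds. Since $S(k_n)$ is a nonincreasing function of $\lambda$, it is $O(1)$ when $\delta>1$. So $e^{-2S(k_n)}\asymp\delta$ in all cases.

If $\rho^{4/3}\ge6$, then $-q\ge3\rho^{2/3}$ on $[\rho-6\rho^{-1/3},\rho-3\rho^{-1/3}]$, and Sturm's theorem gives $k_n\ge\rho-6\rho^{-1/3}\ge0$. If $\rho^{4/3}<6$, then $\rho\asymp1$ and $k_n>-\rho$. In both cases the first formula of \eqref{elem} holds at $k_n$, and $\int_{-k_n}^\infty\psi^2\asymp1$ by \eqref{avg}. Since $u_n(\cdot,k_n)$ is a multiple of $\psi(\cdot-k_n)$, formula \eqref{had} gives $v(\lambda)\asymp b_n$. Finally \eqref{vel} follows from $1+S(k_n)\asymp\ell$.
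\end{proof}

Let $E_m$ be a Landau level nearest to $\lambda$, and set
$$G^\perp(\lambda):=\sum_{l\ne m}\frac{\langle\cdot,h_l\rangle h_l}{E_l-\lambda},\qquad\theta(t):=\frac{\min(1,\rho/|t|)}{p(t)} .$$

\begin{lemma}\label{L:herm}
We have $h_m^2\lesssim\theta\le\rho^{-1/3}$ and $\|p^{1/2}G^\perp(\lambda)\phi\|_\infty\lesssim\|p^{-1/2}\phi\|_1$ for $\phi\in L^2(\R)$. For every weight, $\|w^2*\theta\|_\infty\asymp\|w^2*h_m^2\|_\infty$.
\end{lemma}

\begin{proof}
In the claims on $\theta$ we may take $\lambda=E_m$. Then $\|\psi\|_2\asymp1$ by \eqref{avg}, so $N_{h_m}\asymp e^{-S}$ and $h_m^2\lesssim\theta$. Put $\theta_0:=p^{-1}\one_{[-\rho,\rho]}$. By \eqref{avg}, the mean of $h_m^2$ over $[t-\rho^{-1/3},t+\rho^{-1/3}]$ is $\gtrsim\theta_0(t)$. Furthermore $\theta\lesssim\sum_{l\in\mathbb Z}(1+l^2)^{-1}\theta_0(\cdot-2l\rho)$. Indeed $p(t-2\rho)\le p(t)$ on $[\rho,3\rho]$, while $\theta(t)\lesssim\rho/t^2$ for $|t|\ge3\rho$ and $\theta_0\gtrsim1/\rho$ on $[-\rho,\rho]$. Thus $\theta$ is dominated by the convolution of $h_m^2$ with a measure of mass $O(1)$. This proves the last claim.

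For $\lambda\notin\cT$, the kernel of $(-\partial_t^2+q)^{-1}$ on $\R$ is
\begin{equation}\label{green}
G(t,t')=W^{-1}\psi(\max(t,t'))\,\check\psi(\min(t,t')).
\end{equation}
Since $N_\psi\lesssim e^{-\Sigma}$ and $\Sigma$ is odd and nondecreasing, $|G(t,t')|\lesssim d^{-1}(p(t)p(t'))^{-1/2}$. Hence
$$|\langle G^\perp(\mu)\phi,\phi\rangle|\lesssim\|p^{-1/2}\phi\|_1^2$$
for $\mu=\max(1/2,E_m-1)$ and for $\mu=E_m+1$. As $\langle G^\perp(\mu)\phi,\phi\rangle$ is monotone between these two values, the bound also holds at $\mu=\lambda$. We conclude by polarization.
\end{proof}

\subsection{Sharp limiting absorption principle outside the thresholds}

\begin{theorem}\label{T:main}
Let $w$ be a weight. Then $z\mapsto wR(z)w$ extends to a norm continuous function on $\overline{\C^\pm}\setminus\cT$, which satisfies
\begin{equation}\label{glob}
\|wR(z)w\|\lesssim\frac{\|w\|_2^2}{\langle z\rangle^{1/6}\,d(z)} .
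\end{equation}
Its boundary values satisfy the two-sided estimate \eqref{two}, and $v$ satisfies \eqref{vel}.
\end{theorem}

Estimate \eqref{vel} was proved in Lemma \ref{L:vel}. We split the rest of the proof into seven steps. Until the last one, $w$ is simple, $\lambda\in[1/2,+\infty)\setminus\cT$, and $M:=\|w^2*h_m^2\|_\infty$. We take $f=wg$ with $\|g\|=1$, extended by zero to $\R^2$. Then $\hat f$ is smooth in $k$ and $\|\hat f(\cdot,k)\|\le\|w\|_2$.

\paragraph{Step 1: bulk and edge.}
Let $R_L$ be the resolvent of the Landau Hamiltonian, which is given in $L^2(\R^2)$ by the same expression as $H$. The unitary map
$$\mathcal Ug(\eta,y):=(2\pi)^{-1/2}\int e^{ix(\eta-y)}g(x,y)\rd x$$
commutes with $w$ and turns this Hamiltonian into $-\partial_y^2+(y-\eta)^2$. So the projection $P_m$ on its $m$-th level satisfies $\|wP_mw\|=M$, and Lemma \ref{L:herm} gives
\begin{equation}\label{bulk}
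\big|\,\|wR_L(\lambda)w\|-M/d\,\big|\lesssim\rho^{-1/3}\|w\|_2^2 .
\end{equation}
For $k\notin\{k_j\}$, the kernel of $(\gh(k)-\lambda)^{-1}$ is $G(x-k,x'-k)-\sigma(k)\psi(x-k)\psi(x'-k)$, where $G$ is given by \eqref{green} and
$$\sigma:=\frac{\psi}{W\check\psi},\qquad\sigma'=-\frac1{\check\psi^2}.$$
Put $A(k):=\int_0^\infty\psi(x-k)\hat f(x,k)\rd x$. By \eqref{had}, $|f_j(k_j)|^2/|\lambda_j'(k_j)|=|A(k_j)|^2/b_j$. A symmetric principal value is invariant under smooth changes of variable. So \eqref{dens} and Lemma \ref{L:PP} give
\begin{equation}\label{krein}
\langle R^\pm(\lambda)f,f\rangle=\langle R_L(\lambda)f,f\rangle-\pv\int\sigma|A|^2\rd k\pm i\pi\sum_j\frac{|A(k_j)|^2}{b_j}.
\end{equation}

\paragraph{Step 2: the multiplier $\sigma$.}
Taylor's formula gives, for $|k-k_j|\le1/p_j$,
$$|\check\psi(k)-\check\psi'(k_j)(k-k_j)|\lesssim b_j^{1/2}p_j^2|k-k_j|^3 .$$
Hence there is a small absolute $c>0$ such that $k_j$ is the only zero with $|k-k_j|\le4c/p_j$. The intervals $J_j:=\{|k-k_j|\le c/p_j\}$ are then disjoint, and on $J_j$ we have
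\begin{equation}\label{sigp}
\big|\sigma'(k)+b_j^{-1}(k-k_j)^{-2}\big|\lesssim p_j^2/b_j .
\end{equation}
Let $J_j'$ be the middle half of $J_j$. Let $\chi_j(k):=\chi(p_j(k-k_j))$, where $\chi$ is a fixed smooth real function such that $\chi_j=1$ on $J_j'$ and $\chi_j$ is supported in $J_j$.

Suppose that $|\check\psi(k)|\le\epsilon p^{-1/2}N_{\check\psi}$ at some point $k$, with $\epsilon$ small. Then $|\check\psi'(k)|\ge p^{1/2}N_{\check\psi}/2$, while $|\check\psi''|\lesssim p^{3/2}N_{\check\psi}$ nearby. So there is a zero within $O(\epsilon/p(k))$ of $k$. Consequently $|\check\psi|\gtrsim p^{-1/2}N_{\check\psi}$ outside $\bigcup J_j'$, and there $|\sigma|\lesssim N_\psi/(dN_{\check\psi})$.

By Lemma \ref{L:vel}, we have $p_j/b_j\lesssim1/d$, and we can choose $\kappa>\rho$ with $e^{-2S(\kappa)}\asymp d$ such that all the $J_j$ lie in $(-\infty,\kappa]$. Set
$$\sigma_0(k):=\sigma(k)-\sum_j\frac{\chi_j(k)^2}{b_j(k-k_j)} .$$
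We use Lemma \ref{L:web}(a) outside $\bigcup J'_j$, and we integrate \eqref{sigp} from the ends of $J_j'$ inside. This yields
\begin{equation}\label{sig0}
|\sigma_0|\lesssim d^{-1}+e^{2S}\one_{(-\infty,-\rho]}\ \mbox{ on }\R,\qquad|\sigma_0|\lesssim d^{-2}e^{-2S}\ \mbox{ on }[\kappa,+\infty).
\end{equation}

\paragraph{Step 3: truncation of $\psi$.}
Put $P:=p(\kappa)$, so that $P^3d\lesssim\rho$ by \eqref{elem}. Let $\Psi:=\xi\psi$, where $\xi$ is smooth with values in $[0,1]$, vanishes on $(-\infty,-\kappa-1/P]$, equals $1$ on $[-\kappa,+\infty)$, and satisfies $|\xi^{(l)}|\lesssim P^l$ for $l\le4$. Then $\Psi$ is a Schwartz function with $\Psi^2\lesssim p^{-1}e^{-2S}$, so $\|\Psi\|_2\lesssim1$. We claim that
\begin{equation}\label{four}
|\hat\Psi|^2\lesssim\theta .
\end{equation}

We have $-\Psi''+q\Psi=r:=-2\xi'\psi'-\xi''\psi$. The function $r$ is supported in an interval of length $1/P$, on which $|\psi^{(l)}|\lesssim P^{l-1/2}d^{1/2}$ for $l\le3$. Therefore
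$$|\hat r(\tau)|\lesssim(Pd)^{1/2}\min(1,P^2/\tau^2).$$
Note that $p\gtrsim\rho$ outside the set $\{\rho/2\le|\tau|\le2\rho\}$, and that the integral of $p^{-1/2}$ over this set is $O(\rho^{1/2})$. Hence $\|p^{-1/2}\hat r\|_1\lesssim(Pd)^{1/2}P\rho^{-1/2}\lesssim1$. The Fourier transform commutes with $-\partial_t^2+q$, so
$$\hat\Psi=\langle\hat\Psi,h_m\rangle h_m+G^\perp(\lambda)\hat r .$$
Lemma \ref{L:herm} now gives $|\hat\Psi|\lesssim p^{-1/2}$, which is \eqref{four} for $|\tau|\le3\rho$.

For $\tau\ge3\rho$ we have $(-\partial_\tau^2+q)\tau^{-1}\ge\tau/2$ and $|\hat r|\lesssim\rho^{1/6}$. We apply the maximum principle to $C\rho^{1/2}\tau^{-1}\pm\Re\hat\Psi$ and to $C\rho^{1/2}\tau^{-1}\pm\Im\hat\Psi$, with $C$ large. This gives $|\hat\Psi|\lesssim\rho^{1/2}/\tau$. Since $|\hat\Psi|$ is even, \eqref{four} is proved.

\paragraph{Step 4: the regular part.}
Write $A=A_0+A_1$, where $A_0$ is defined like $A$ with $\Psi$ in place of $\psi$. Then $A_1=0$ on $(-\infty,\kappa]$, and Fourier inversion gives
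\begin{equation}\label{A0}
A_0(k)=(2\pi)^{-1/2}\int e^{-ik\eta}a(\eta)\rd\eta,\qquad a(\eta):=\int\hat\Psi(\eta-y)\,w(y)\,\mathcal Ug(\eta,y)\rd y .
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{four} and Lemma \ref{L:herm},
\begin{equation}\label{A0b}
\|A_0\|_2^2\lesssim\|w^2*\theta\|_\infty\lesssim M,\qquad\|a\|_1\le\|\Psi\|_2\|w\|_2\lesssim\|w\|_2 .
\end{equation}
For $k\le-\rho$, \eqref{elem} gives $|A(k)|^2\le\|w\|_2^2\int_{|k|}^\infty\psi^2\lesssim\|w\|_2^2\,p(k)^{-2}e^{-2S(k)}$. For $k\ge\kappa$ we have $|A_1(k)|^2\lesssim\|w\|_2^2\,d^2\int_\kappa^kp^{-1}e^{2S}$. By Fubini's theorem and \eqref{elem}, it follows that
$$\int_\kappa^\infty d^{-2}e^{-2S}|A_1|^2\rd k\lesssim\|w\|_2^2\int_\kappa^\infty p^{-2}.$$
Together with \eqref{sig0} and \eqref{elem}, these bounds give
\begin{equation}\label{reg}
\int|\sigma_0||A|^2\rd k\lesssim M/d+\rho^{-1/3}\|w\|_2^2 .
\end{equation}

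\paragraph{Step 5: the poles.}
If $F(k)=\int e^{-ik\eta}\phi(\eta)\rd\eta$, set $\|F\|_{\mathbb W}:=\|\phi\|_1$. This norm is submultiplicative, dominates $\|F\|_\infty$, and is unchanged when $F$ is multiplied by $e^{ik\eta_0}$. It satisfies Carlson's inequality $\|F\|_{\mathbb W}^2\lesssim\|F\|_2\|F'\|_2$. Moreover $|\pv\int F(k)(k-k_j)^{-1}\rd k|\le\pi\|F\|_{\mathbb W}$ for $F\in C_0^\infty(\R)$. The terms of \eqref{krein} that remain to be estimated are thus bounded by
$$2\pi\sum_jb_j^{-1}\|\chi_jA_0\|_{\mathbb W}^2 .$$
Since $\|\chi_n\|_{\mathbb W}\lesssim1$, the term $j=n$ is $O(\|w\|_2^2/v(\lambda))$ by \eqref{A0b} and Lemma \ref{L:vel}.

For the other terms $b_j\asymp p_j$, and we introduce the seminorm
$$[F]:=\Big(\sum_{j<n}p_j^{-1}\|\chi_jF\|_{\mathbb W}^2\Big)^{1/2}.$$
Suppose that $\phi\in L^2$ is supported in an interval $I$. After multiplying $F$ by some $e^{ik\eta_0}$, we have $\|F'\|_2\le|I|\,\|F\|_2$. Carlson's inequality gives
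$$\|\chi_jF\|_{\mathbb W}^2\lesssim p_j\|F\|_{L^2(J_j)}^2+\|F\|_{L^2(J_j)}\|F'\|_{L^2(J_j)} .$$
The $J_j$ are disjoint and $p_j\ge\rho^{1/3}$, so
\begin{equation}\label{sieve}
[F]^2\lesssim(1+\rho^{-1/3}|I|)\,\|\phi\|_2^2 .
\end{equation}

We now partition $\R$ according to the distance to $\{\pm\rho\}$. For $L=2^l\rho^{-1/3}$ with $l\ge1$, consider the set where this distance lies in $(L/2,L]$. For $l=0$, consider the set where it is at most $L=\rho^{-1/3}$. Each set consists of at most four intervals $I$ of length $O(L)$. On them $\theta\lesssim(\rho L)^{-1/2}$, and also $\theta\lesssim\rho L^{-2}$ if $L>2\rho$. Summing geometric series, we find
$$\sum_I(1+\rho^{-1/3}|I|)\sup_I\theta\lesssim\rho^{-1/3}.$$
Fix $y$, and let $F_y$ correspond to $\phi(\eta)=\hat\Psi(\eta-y)\,\mathcal Ug(\eta,y)$. We split $\phi$ along the intervals $y+I$ and use \eqref{four}, \eqref{sieve} and the Cauchy--Schwarz inequality. This gives $[F_y]\lesssim\rho^{-1/6}\|\mathcal Ug(\cdot,y)\|_2$. By \eqref{A0} and Minkowski's inequality, $[A_0]\lesssim\rho^{-1/6}\|w\|_2$.

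The norm of an operator is at most twice its numerical radius. So \eqref{bulk}, \eqref{krein}, \eqref{reg} and the present step prove that
\begin{equation}\label{up}
\|wR^\pm(\lambda)w\|\lesssim M/d+\big(\rho^{-1/3}+v(\lambda)^{-1}\big)\|w\|_2^2,
\end{equation}
where $v(\lambda)^{-1}$ is omitted if $\lambda<1$. Since $v(\lambda)\lesssim\rho^{1/3}$, this is the upper bound in \eqref{two}.

\paragraph{Step 6: the lower bound.}
The magnetic translations $T_af(x,y):=e^{iay}f(x-a,y)$ commute with $w$ and with $R_L(\lambda)$. Let $g\in C_0^\infty(\R^2)$ be supported in $\{|x|\le L\}$, let $f=wg$, and apply \eqref{krein} to $T_af$ with $a>L+1$.

With constants depending on $\lambda$ and $f$, we have $|\sigma_0|\le Ce^{-2\Sigma}$, and the function $A$ attached to $T_af$ satisfies $|A(k)|+|A'(k)|\le C\langle k-a\rangle^{1/2}e^{\Sigma(k-a+L)}$. In the bound for $|A|$ alone, the factor $\langle k-a\rangle^{1/2}$ is not needed. Thus $A\to0$ in $C^1_{\rm loc}$ as $a\to+\infty$. Moreover $|\sigma_0||A|^2\le Ce^{-2(\Sigma(k)-\Sigma(k-a+L))}$, and the right-hand side is integrable and decreases to $0$. Hence
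$$\langle R^\pm(\lambda)T_af,T_af\rangle\longrightarrow\langle R_L(\lambda)f,f\rangle .$$
As $R_L(\lambda)$ is self-adjoint, \eqref{bulk} gives $\|wR^\pm(\lambda)w\|\ge M/d-C\rho^{-1/3}\|w\|_2^2$. We combine this with \eqref{low} and $v(\lambda)\lesssim\rho^{1/3}$, and obtain the lower bound in \eqref{two}.

\paragraph{Step 7: complex energies and general weights.}
For $\Re z\le1/2$, \eqref{trace} gives $\|wR(z)w\|\lesssim\langle\Re z\rangle^{-1/2}\|w\|_2^2$. This proves \eqref{glob} when $\Re z\le1/2$ and $|\Im z|\le1$. Put $F(z):=\langle R(z)f,f\rangle$ with $f=wg\ne0$ and $\|g\|=1$. By \eqref{up} and Lemmas \ref{L:vel} and \ref{L:herm}, we have
\begin{equation}\label{outer}
|F(z)|\lesssim\|w\|_2^2\,|z+i|^{-1/6}\,|1+e^{i\pi z}|^{-1}
\end{equation}
at almost every boundary point of $\C^+$. The functions $F$, $z+i$ and $i(1+e^{i\pi z})$ map $\C^+$ into itself. Their logarithms have bounded imaginary parts, so they belong to the Hardy space $H^2$ after conformal mapping to the disc. They are thus the Poisson integrals of their boundary values, and \eqref{outer} holds throughout $\C^+$. This gives \eqref{glob} at the remaining points of $\overline{\C^+}\setminus\cT$. The lower half-plane follows by taking adjoints.

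Applying \eqref{glob} to $w_1/\|w_1\|_2+w_2/\|w_2\|_2$, we get the same bound for $w_1R(z)w_2$, with $\|w_1\|_2\|w_2\|_2$ in place of $\|w\|_2^2$. Hence, when simple weights increase to $w$, the weighted resolvents converge in norm, locally uniformly in $\overline{\C^\pm}\setminus\cT$. Continuity, \eqref{glob}, \eqref{two} and \eqref{low} pass to the limit. This proves Theorem \ref{T:main}. \qed

\begin{corollary}
Let $s>1/2$ and $\lambda\in(1,+\infty)\setminus\cT$. With constants depending only on $s$,
$$\|R^\pm(\lambda)\|_{L^{2,s}\to L^{2,-s}}\asymp\frac1{\lambda^{1/4}d(\lambda)}+\frac1{\delta(\lambda^{1/6}\ell^{1/3}+\ell^{1/2})} .$$
Moreover $\sup_{\|w\|_2=1}\|wR^\pm(\lambda)w\|\asymp\lambda^{-1/6}/d(\lambda)$, so \eqref{glob} is sharp at every such $\lambda$.
\end{corollary}

\begin{proof}
We have $\theta(t)\le(\rho\,||t|-\rho|)^{-1/2}$ and $\int_{\rho-1}^\rho\theta\gtrsim\rho^{-1/2}$. So $\|\langle\cdot\rangle^{-2s}*\theta\|_\infty\asymp\rho^{-1/2}$. Also $\sup\theta=\rho^{-1/3}$. It remains to apply Lemma \ref{L:herm} and Theorem \ref{T:main}.
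\end{proof}

\begin{remark}
Square integrability of $w$ is necessary. If $w\ge0$ is bounded and not in $L^2(\R)$, then \eqref{low} applied to its truncations shows that $\sup_{\varepsilon>0}\|wR(\lambda+i\varepsilon)w\|=+\infty$ for every $\lambda\in(1,+\infty)\setminus\cT$.
\end{remark}

\subsection{Sharp limiting absorption principle at the thresholds}\label{SS:thr}
We first identify the constant in the blow-up.

\begin{proposition}\label{P:blow}
For every weight $w$ and every $n\ge1$, we have
$$|z-E_n|\,\|wR(z)w\|\longrightarrow\|w^2*h_n^2\|_\infty\quad\mbox{as }z\to E_n\mbox{ in }\overline{\C^\pm}\setminus\cT .$$
\end{proposition}

\begin{proof}
By Theorem \ref{T:main} we may assume that $w$ is simple and that $\zeta:=z-E_n$ is not real. Let $f=wg$ with $\|g\|=1$. The estimates below are uniform in $g$, with constants depending on $n$ and $w$.

Put $\Theta(t):=t|\Phi_nf(t)|^2$, which equals $|f_n|^2e_n/|e_n'|$ at $t=e_n(k)$. By \eqref{asy}, $|\Theta|+|t\Theta'|\le C|\log t|^{-1/2}$ on some interval $(0,t_0]$ with $t_0<1$. By Lemma \ref{L:PP}, the other bands and the range $t>t_0$ contribute $O(1)$ to \eqref{dens}. Define $k_\zeta$ by $e_n(k_\zeta)=|\zeta|$, and let $\omega:=\zeta/|\zeta|$. Then
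$$-\zeta\langle R(z)f,f\rangle-\int_{k_\zeta}^\infty|f_n|^2\rd k=\int_0^{t_0/|\zeta|}\Big(\frac\omega{\omega-\tau}-\one_{\tau<1}\Big)\Theta(|\zeta|\tau)\frac{\mathrm d\tau}\tau+O(|\zeta|).$$
The integral over $[1/2,2]$ is $O(|\log|\zeta||^{-1/2})$, by Lemma \ref{L:PP}. Elsewhere the factor of $\Theta$ is $O((1+\tau)^{-2})$, so the rest tends to $0$ by dominated convergence.

By \eqref{asy}, replacing $u_n(\cdot,k)$ with $h_n(\cdot-k)$ changes $\int_{k_\zeta}^\infty|f_n|^2$ by $o(1)$. So $-\zeta\,wR(z)w$ differs by $o(1)$ in norm from the compression to $L^2(\Omega)$ of $w\one_{(k_\zeta,+\infty)}(-i\partial_y)P_nw$. The norm of this compression is at most $\|wP_nw\|=\|w^2*h_n^2\|_\infty$. Testing on $T_ag$ with $a\to+\infty$ shows that equality holds.
\end{proof}

\paragraph{Absorption across all thresholds.}
For $\gamma\ge0$ we set $Q_\gamma(z):=w\,d(H)^\gamma R(z)\,d(H)^\gamma w$.

\begin{theorem}\label{T:thr}
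Let $w\neq0$ be a weight.
\begin{enumerate}
\item[(i)] If $\gamma\ge1/2$, then $\sup_{z\in\C\setminus\R}\|Q_\gamma(z)\|\lesssim\gamma\|w\|_2^2$.
\item[(ii)] If $\gamma>1/2$, then $Q_\gamma$ extends to a norm continuous function on $\overline{\C^\pm}$.
\item[(iii)] $Q_{1/2}$ extends to a weakly continuous function on $\overline{\C^\pm}$, which is not norm continuous at any threshold.
\item[(iv)] If $\gamma<1/2$, then $Q_\gamma$ is unbounded near every threshold.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi$ be a $\Lambda$-Lipschitz function on $\R$ with $|\phi|\le\Lambda d$. We claim that
\begin{equation}\label{lip}
\|w\phi(H)R(z)w\|\lesssim\Lambda\|w\|_2^2,\qquad z\in\C\setminus\R .
\end{equation}
Write $\phi(H)R(z)=\phi(\Re z)R(z)+\phi_z(H)$, where $|\phi_z(\mu)|\lesssim\Lambda\langle\mu-\Re z\rangle^{-1}$. The first term is handled by \eqref{glob}, because $d(\Re z)\le d(z)$. For integers $l\ge1$, \eqref{glob} also gives
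$$\|w\one_{[l,l+1]}(H)w\|\le2\|\Im wR(l+i)w\|\lesssim l^{-1/6}\|w\|_2^2 .$$
Since $\sum_ll^{-1/6}\langle l-\Re z\rangle^{-1}\lesssim1$ by H\"older's inequality, \eqref{lip} follows. Taking $\phi=d^{2\gamma}$ proves (i). As in Step 7, \eqref{lip} has a version with two weights. So in (ii) we may assume that $w$ is simple.

If $\gamma>1/2$, then \eqref{lip} applies to $\min(d,\varepsilon)^{2\gamma}$ with $\Lambda=2\gamma\varepsilon^{2\gamma-1}$. Hence $Q_\gamma$ is the uniform limit of $w\phi_\varepsilon(H)R(z)w$, where $\phi_\varepsilon:=(d^{2\gamma}-\varepsilon^{2\gamma})_+$. Since $\phi_\varepsilon$ is Lipschitz and vanishes near $\cT$, Lemma \ref{L:PP} shows that these functions are norm continuous on $\overline{\C^\pm}$. This proves (ii).

The products $wg$, with $w$ a weight and $g\in L^2(\Omega)$, form the space $\mathcal L:=L^1(\R_y;L^2(\R_+))$. One may take $w(y)=\|f(\cdot,y)\|^{1/2}$. So by (i), the forms $\langle d(H)R(z)f_1,f_2\rangle$ are uniformly bounded on $\mathcal L\times\mathcal L$. The functions with $\hat f\in C_0^\infty(\R;L^2(\R_+))$ are dense in $\mathcal L$, and for them $\nu_{f_1,f_2}$ is smooth on $\R$. Weak continuity now follows from Lemma \ref{L:PP}.

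Next, $Q_{1/2}(z)-(z-E_n)wR(z)w$ has a norm limit at $E_n$. It suffices to check this for simple $w$. In the corresponding integral \eqref{dens}, the factor $(d(\mu)-z+E_n)/(\mu-z)$ equals $1$ for $0<\mu-E_n<1$. This settles the $n$-th band near $E_n$, and Lemma \ref{L:PP} applies to the rest. Along $z=E_n\pm i\varepsilon$, the operator $(z-E_n)wR(z)w$ tends weakly to $0$, because $E_n$ is not an eigenvalue. It does not tend to $0$ in norm, by Proposition \ref{P:blow}. This proves (iii).

Finally, for $\lambda\notin\cT$, the weak limit of $\Im Q_\gamma(\lambda+i\varepsilon)$ is $d(\lambda)^{2\gamma}\Im wR^+(\lambda)w$. If $\gamma<1/2$, its norm tends to $+\infty$ as $\lambda\downarrow E_n$, by \eqref{low} and \eqref{vel}. This is (iv).
\end{proof}

\paragraph{Maximal spaces for H\"older continuity.}
Let $0<\alpha<1$ and $s\ge\alpha+1/2$, and let $K\subset\C$ be compact. Denote by $C^\alpha_0$ the space of functions in $C^{0,\alpha}([0,1])$ that vanish at $0$. The space $\cX_K^{s,\alpha}$ of \cite{PS} consists of the $f\in L^{2,s}$ such that, for each $E_n\in K$, the function $\Phi_nf$ lies in $C^{0,\alpha}([0,+\infty))$ and vanishes at $0$. We replace it with
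$$\cY_K^{s,\alpha}:=\{f\in L^{2,s},\ t^{\alpha/2}\Phi_nf\in C_0^\alpha\ \mbox{for each }E_n\in K\}.$$
This is a Banach space for the norm $\|f\|_{L^{2,s}}+\sum_{E_n\in K}\|t^{\alpha/2}\Phi_nf\|_{C_0^\alpha}$. It is dense in $L^2(\Omega)$, since it contains every $f$ with $\hat f\in C_0^\infty(\R;L^2(\R_+))$. By \eqref{asy}, and up to powers of $k$, it requires $f_n$ to decay like $e^{-(1+\alpha)k^2/2}$, whereas $\cX_K^{s,\alpha}$ requires $e^{-(1+2\alpha)k^2/2}$.

\begin{theorem}\label{T:max}
Write $\cY:=\cY_K^{s,\alpha}$.
\begin{enumerate}
\item[(i)] The resolvent extends to an $\alpha$-H\"older continuous function on $K\cap\overline{\C^\pm}$, in the operator norm from $\cY$ to its antidual.
\item[(ii)] The space $\cX_K^{s,\alpha}$ embeds continuously in $\cY$. The inclusion is strict if $K\cap\cT\ne\emptyset$.
\item[(iii)] Assume that the thresholds in $K$ are interior points of $K$. Let $f\in L^{2,s}$ be such that $\langle R(z)f,g\rangle$ is $\alpha$-H\"older continuous in $K\cap\C^+$ and in $K\cap\C^-$ for each $g\in\cY$. Then $f\in\cY$.
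\end{enumerate}
\end{theorem}

\begin{proof}
Let $F_1,F_2\in C^\alpha_0$ have norm $1$. Then $F:=t^{-\alpha}F_1\overline{F_2}$ is bounded in $C_0^\alpha$. Indeed $|F(t)|\le t^\alpha$, which controls $|F(t')-F(t)|$ when $t'\ge2t$. When $t<t'<2t$, varying one factor at a time gives
$$|F(t')-F(t)|\lesssim(t'-t)^\alpha+t^{\alpha-1}(t'-t)\lesssim(t'-t)^\alpha .$$
Thus for $f,g\in\cY$ and $E_n\in K$, the function $\Phi_nf\,\overline{\Phi_ng}$, extended by zero to $t\le0$, is $\alpha$-H\"older continuous near $0$. So $\nu_{f,g}$ is $\alpha$-H\"older continuous near $K\cap\R$, with norm at most $C\|f\|_\cY\|g\|_\cY$. Lemma \ref{L:PP} gives (i).

The same two cases show that multiplication by $t^{\alpha/2}$ is bounded on $C_0^\alpha$, which is the embedding in (ii). For $E_n\in K$, define $g^*$ by
$$\widehat{g^*}(x,k):=\beta(k)\,e_n(k)^{\alpha/2}\,|e_n'(k)|^{1/2}\,u_n(x,k),$$
where $\beta$ is smooth, is supported in a half-line $[k_0,+\infty)$, and equals $1$ for large $k$. By \eqref{asy}, all the $k$-derivatives of $\widehat{g^*}$ are square integrable, so $g^*\in L^{2,s}$. We have $\Phi_ng^*(t)=t^{\alpha/2}$ for small $t$, and $\Phi_jg^*=0$ for $j\ne n$. Hence $g^*\in\cY\setminus\cX_K^{s,\alpha}$.

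Under the assumptions of (iii), the jump of $\langle R(z)f,g^*\rangle$ across the real axis is $\alpha$-H\"older continuous near $E_n$. At $E_n+t$, with $|t|$ small, it equals $2\pi i\,t^{\alpha/2}\Phi_nf(t)$ for $t>0$, and $0$ for $t<0$. Since $\Phi_nf$ is locally $\alpha$-H\"older continuous on $(0,+\infty)$, we get $t^{\alpha/2}\Phi_nf\in C_0^\alpha$.
\end{proof}

\begin{remark}
Theorem \ref{T:max} contains \cite[Theorem 2.5]{PS} for $\alpha>0$, and it adds the endpoint $\alpha=s-1/2<1$. The value $\alpha=0$, which is allowed in the arXiv version of \cite{PS}, has to be excluded. Indeed, replace $e_n^{\alpha/2}$ with $|\log e_n|^{-1/2}$ in the definition of $g^*$, and take $k_0$ large. The resulting function $f$ belongs to $\cX_K^{s,0}$, but $\Re\langle R(E_n+i\varepsilon)f,f\rangle\to+\infty$ because $\int_0(t|\log t|)^{-1}\rd t$ diverges.
\end{remark}

\section{Localized weights and electric perturbations}\label{S:cons}

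\subsection{Weights depending on both variables}
The factor $d(H)^\gamma$ in Theorem \ref{T:thr} cannot be traded for decay in $x$.

\begin{proposition}
Let $\mathcal M\in L^\infty(\Omega)$ be nonzero. Then $\|\mathcal MR(z)\mathcal M\|$ is unbounded as $z\in\C^+$ approaches any threshold.
\end{proposition}

\begin{proof}
There is a set $\mathcal O\subset[L,L']\times[-L',L']$ of positive measure, with $L>0$, on which $|\mathcal M|$ is bounded below. So it suffices to treat $\mathcal M=\one_{\mathcal O}$. Let $\lambda\downarrow E_n$, so that $k_n\to+\infty$, and put $u:=u_n(\cdot,k_n)$. Then $u(0)=0$, and $u'(0)^2=v(\lambda)$ by \eqref{had}. On $[0,L']$ we have $u''=q(\cdot-k_n)u$, and eventually $q(\cdot-k_n)\ge k_n^2/4$. Hence $|u(x)|\ge2v(\lambda)^{1/2}k_n^{-1}\sinh(k_nx/2)$ on this interval. As in \eqref{low},
$$\|\one_{\mathcal O}R^+(\lambda)\one_{\mathcal O}\|\ge\frac1{2v(\lambda)}\int_{\mathcal O}u(x)^2\rd x\rd y\ge2|\mathcal O|\,k_n^{-2}\sinh^2(k_nL/2)\longrightarrow+\infty .\qedhere$$
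\end{proof}

\subsection{Singular spectrum of perturbed operators}
The high energy decay in \eqref{glob} allows us to treat potentials of any size, with no decay in $x$, by the usual Birman--Schwinger argument.

\begin{corollary}
There is an absolute constant $C$ with the following property. Let $V$ be real and measurable, with $|V(x,y)|\le w(y)^2$ for a weight $w$. Then the singular spectrum of the form sum $H+V$, eigenvalues included, lies in
$$\{\lambda\in\R,\ d(\lambda)\le C\|w\|_2^2\langle\lambda\rangle^{-1/6}\}.$$
\end{corollary}

\begin{proof}
The form sum is well defined by \eqref{trace}. We may assume that $w>0$ everywhere, at the cost of doubling $\|w\|_2$. Write $V=wV_0w$ with $|V_0|\le1$. If $C$ is large and $\Re z$ lies outside the above set, then $\|wR(z)w\|\le1/2$ by \eqref{glob}. For such nonreal $z$, the operator
$$w(H+V-z)^{-1}w=(1+wR(z)wV_0)^{-1}wR(z)w$$
has norm at most $1$. Since $w$ has dense range, the conclusion follows from \cite[Theorem XIII.19]{RS}.
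\end{proof}

\end{document}
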